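\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\title{Locally compact groups separated by traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{prob}[theorem]{Problem}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mc}{\mathcal}
\newcommand{\mr}{\mathrm}
\newcommand{\Cs}{\mathrm C^*}
\newcommand{\Pm}{\mathrm P_{\min}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\EL}{\mathrm{EL}}
\newcommand{\NTr}{N_{\mathrm{Tr}}}
\newcommand{\Nam}{N_{\mathrm{amTr}}}
\newcommand{\NSIN}{N_{\mathrm{SIN}}}

\begin{document}

\begin{abstract}
A locally compact group is \emph{tracially separated} if its continuous traces distinguish every nontrivial element from the identity. Forrest, Spronk and Wiersma proved that residually SIN groups are tracially separated and left the converse open. We show that the converse is false: there is a topologically simple group which embeds continuously in the unitary group of the hyperfinite $\mr{II}_1$ factor, but has no nontrivial continuous homomorphism to a locally compact SIN group. We also prove that every locally compact group separated by amenable traces has Kirchberg's factorization property, which was known for totally disconnected groups, and that this implication cannot be reversed even for residually discrete groups. As an application, we determine the second countable groups whose full C*-algebra embeds in a unital simple AF algebra.
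\end{abstract}

\maketitle

\section{Introduction}

The question of which locally compact groups can be represented faithfully in a finite von Neumann algebra goes back to Segal and von Neumann \cite{sv} and to Kadison and Singer \cite{ks}. For connected groups the answer is restrictive: only the products of a vector group and a compact group occur. On the other hand, every discrete group has such a representation, and so does every group with small conjugation invariant neighbourhoods of the identity, that is, every SIN group.

Forrest, Spronk and Wiersma took up the general question in \cite{fsw}. They call a group \emph{tracially separated} if its traces distinguish every nontrivial element from the identity, and \emph{residually SIN} if its SIN quotients do so. They show that residually SIN groups are tracially separated, and that the two conditions agree for compactly generated groups. Whether they agree for all locally compact groups is left open in \cite[Section 2]{fsw}. We answer this negatively. In our example a single trace separates points, while the only SIN quotient is the trivial group (Corollary \ref{Cor:main}).

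The example embeds in the unitary group of the hyperfinite $\mr{II}_1$ factor $\mc R$. Kirchberg proved that a discrete group with such an embedding has the \emph{factorization property}, meaning that its left and right regular representations combine to a representation of $\Cs(G)\otimes_{\min}\Cs(G)$ (see \cite{kirch1,kirch2}). What matters is that the trace coming from $\mc R$ is amenable. It is shown in \cite{fsw} that a totally disconnected group separated by amenable traces has the factorization property. We prove this for all locally compact groups (Theorem \ref{Thm:F}). The converse holds for SIN groups, but we show that it fails for residually SIN groups (Theorem \ref{Thm:converse}). Thus, even among groups with the factorization property, neither of the conditions ``residually SIN'' and ``separated by amenable traces'' implies the other.

Sections \ref{Sec:notation} and \ref{Sec:basic} fix terminology and collect elementary facts about traces. Section \ref{Sec:residual} constructs a family of topologically simple groups and decides exactly which of them are tracially separated. Section \ref{Sec:F} treats the factorization property and its application to AF embeddings, and Section \ref{Sec:converse} gives the counterexample to the converse. Two questions are recorded in the last section.

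\section{Notation and Background}\label{Sec:notation}

\subsection{Notation and conventions}

The letter $G$ always denotes a locally compact group, with left Haar measure $m$ and left and right regular representations $\lambda$ and $\rho$. Representations of groups are unitary and strongly continuous. A \emph{diagonal coefficient} of a representation $\pi$ is a function $\langle\pi(\cdot)\xi,\xi\rangle$. We write $\pi_1\times\pi_2$ for the representation $(s,t)\mapsto\pi_1(s)\otimes\pi_2(t)$ of $G\times G$, and $\lambda\cdot\rho$ for the representation $(s,t)\mapsto\lambda(s)\rho(t)$. Commutators are $[s,t]=sts^{-1}t^{-1}$.

A \emph{tracial von Neumann algebra} $(M,\tau)$ is a von Neumann algebra with a faithful normal tracial state. Its unitary group $\mr U(M)$ is a complete topological group for the metric given by $\|x\|_2=\tau(x^*x)^{1/2}$.

\subsection{Traces and their kernels}

A \emph{trace} on $G$ is a continuous positive definite function $u$ with $u(e)=1$ and $u(st)=u(ts)$ for all $s,t\in G$. The traces are exactly the functions $\tau\circ\pi$, where $(M,\tau)$ is a tracial von Neumann algebra and $\pi\colon G\to\mr U(M)$ is a continuous homomorphism. The continuous function
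$$\ell_u(s)=\big(2-2\,\mr{Re}\,u(s)\big)^{1/2}=\|\pi(s)-1\|_2$$
is invariant under conjugation and inversion, and satisfies
\begin{equation}\label{Eqn:length}
\ell_u(st)\le \ell_u(s)+\ell_u(t),\qquad \ell_u([s,t])\le 2\min\{\ell_u(s),\ell_u(t)\}.
\end{equation}
Its zero set is the closed normal subgroup $\{s: u(s)=1\}$. The intersection of these subgroups over all traces is denoted by $\NTr(G)$, and $G$ is \emph{tracially separated} if $\NTr(G)=\{e\}$.

A locally compact group is \emph{SIN} if its conjugation invariant neighbourhoods of the identity form a neighbourhood base. Let $\NSIN(G)$ be the intersection of the closed normal subgroups $N$ for which $G/N$ is SIN. Then $G$ is \emph{residually SIN} if $\NSIN(G)=\{e\}$. This holds in particular if $G$ is \emph{residually discrete}, i.e., if its open normal subgroups have trivial intersection.

\subsection{Amenable traces}

Let $\Pm(G)$ be the closure, for uniform convergence on compact subsets of $G\times G$, of the set of diagonal coefficients of all representations $\pi_1\times\pi_2$. By the standard theory of weak containment (see \cite[Sections 3.4 and 18.1]{dixmier}), these are the positive definite functions which define positive functionals on $\Cs(G)\otimes_{\min}\Cs(G)$. A representation of $G\times G$ defines a representation of this algebra if and only if its diagonal coefficients lie in $\Pm(G)$. It is enough to test this on a dense set of vectors, or on one cyclic vector.

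The group $G$ has the \emph{factorization property} if the diagonal coefficients of $\lambda\cdot\rho$ lie in $\Pm(G)$. A trace $u$ is \emph{amenable} if the function $(s,t)\mapsto u(st^{-1})$ lies in $\Pm(G)$. Since inversion identifies $\Cs(G)$ with its opposite algebra, this is the usual notion (see \cite[Theorem 6.2.7]{bo}). We define $\Nam(G)$ in the same way as $\NTr(G)$, using only amenable traces, and say that $G$ is \emph{separated by amenable traces} if $\Nam(G)=\{e\}$.

\section{Basic results}\label{Sec:basic}

The facts in the first lemma are standard. We include the arguments for completeness.

\begin{lemma}\label{Lem:standard}
Let $G$ be a locally compact group.
\begin{enumerate}
\item[(a)] The amenable traces on $G$ include the constant function $1$, and are closed under convex combinations, products and complex conjugation.
\item[(b)] An amenable trace restricts to an amenable trace on every closed subgroup.
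\item[(c)] If $(M,\tau)$ is an injective tracial von Neumann algebra and $\pi\colon G\to\mr U(M)$ is a continuous homomorphism, then $\tau\circ\pi$ is amenable.
\item[(d)] If $G$ is an increasing union of open subgroups with the factorization property, then $G$ has the factorization property.
\end{enumerate}
\end{lemma}

\begin{proof}
Representations of the form $\pi_1\times\pi_2$ keep this form under tensor products, conjugates and restriction to $H\times H$. A direct sum of two of them is contained in a third. This gives (a) and (b).

(c) Represent $M$ on $\mr L^2(M,\tau)$, and let $\pi'(t)\in M'$ be right multiplication by $\pi(t)^*$. Then $\tau(\pi(st^{-1}))=\langle\pi(s)\pi'(t)1,1\rangle$. Since $M$ is injective, multiplication $M\odot M'\to\mc B(\mr L^2(M,\tau))$ is continuous for the minimal norm \cite{connes,el}. The assertion follows.

(d) Let $f\in\mr C_c(G)$, and let $w$ be the corresponding diagonal coefficient of $\lambda\cdot\rho$. If one of the given subgroups $H$ contains the support of $f$, then $w|_{H\times H}$ is a diagonal coefficient of $\lambda_H\cdot\rho_H$, so it lies in $\Pm(H)$. The extension by zero of a diagonal coefficient of $\pi_1\times\pi_2$ is a diagonal coefficient of $\mr{Ind}_H^G\pi_1\times\mr{Ind}_H^G\pi_2$. Hence $w1_{H\times H}\in\Pm(G)$. Every compact subset of $G\times G$ lies in some $H\times H$, so $w\in\Pm(G)$.
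\end{proof}

Part (b) of the next lemma is contained in \cite[Section 2]{fsw}, where the argument is traced back to Freudenthal.

\begin{lemma}\label{Lem:peak}
Suppose that $G$ is tracially separated, and let $V$ be a relatively compact open neighbourhood of $e$.
\begin{enumerate}
\item[(a)] For every compact $C\subset G$ there are a trace $v\colon G\to[0,1]$ and $\theta\in(0,1)$ such that $v\le\theta$ on $C\setminus V$. If $G$ is separated by amenable traces, then $v$ can be chosen amenable.
\item[(b)] For every compact $Q\subset G$ there is an open neighbourhood $U\subset V$ of $e$ such that $tUt^{-1}=U$ for all $t\in Q$. In particular, $G$ is unimodular, and $G$ is SIN if it is compactly generated.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For each $s\in C\setminus V$ choose a trace $u_s$ with $u_s(s)\ne1$, and put $v_s=\frac14(2+u_s+\overline{u_s})$. Then $0\le v_s\le1$ and $v_s(s)<1$. Finitely many of the open sets $\{v_s<1\}$ cover the compact set $C\setminus V$. Let $v$ be the product of the corresponding traces. If the $u_s$ are amenable, then so is $v$, by Lemma \ref{Lem:standard}(a).

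(b) We may assume that $Q=Q^{-1}$. Apply (a) with $C=Q\overline VQ$, and set $U=\{x\in V: v(x)>\theta\}$. If $t\in Q$ and $x\in U$, then $txt^{-1}\in C$ and $v(txt^{-1})>\theta$, which forces $txt^{-1}\in U$. By symmetry of $Q$ we get $tUt^{-1}=U$. As $0<m(U)<\infty$, the modular function equals $1$ on $Q$. For the last assertion, take $Q$ to be a generating set.
\end{proof}

\section{Residual properties}\label{Sec:residual}

It is proved in \cite[Section 2]{fsw} that $\NTr(G)\subset\NSIN(G)$, with equality for compactly generated groups. The tracially separated non-SIN groups exhibited there are all residually SIN. In this section we construct groups with $\NTr(G)=\{e\}$ and $\NSIN(G)=G$.

Two known ideas enter the construction. Willis \cite{willis} obtained topologically simple groups as increasing unions of compact open subgroups built from finite alternating groups. We do the same, but embed the alternating groups diagonally in one another. The resulting groups preserve a probability measure, and the measure of the set of fixed points is a familiar trace on groups of measure preserving transformations (see, for example, \cite{dudko}). The point is that this trace can be made continuous for a non-discrete locally compact topology.

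For each $i\ge1$, fix a finite set $D_i$ with at least five elements and a nontrivial subgroup $F_i$ of the alternating group $\Alt(D_i)$. Let $\varepsilon_i$ be the proportion of points of $D_i$ which are moved by some element of $F_i$. For $n\ge1$ put
$$X_n=D_1\times\dots\times D_n,\qquad A_n=\Alt(X_n),\qquad K_n=\prod_{i>n}F_i,\qquad G_n=A_n\times K_n.$$
The compact group $G_n$ acts faithfully on $X=\prod_{i\ge1}D_i=X_n\times\prod_{i>n}D_i$, and we regard all of these groups as groups of permutations of $X$. Since $A_n\times F_{n+1}\subset A_{n+1}$, the group $G_n=(A_n\times F_{n+1})\times K_{n+1}$ is an open subgroup of $G_{n+1}$. Throughout this section,
$$G=\bigcup_{n\ge1}G_n,$$
with the group topology in which each $G_n$ is a compact open subgroup. The subgroups $K_n$ form a neighbourhood base at $e$. Thus $G$ is second countable, totally disconnected and non-discrete. It is amenable, being an increasing union of compact groups.

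For $g\in G_n$ and $p\ge n$, let $g^{(p)}$ be the component of $g$ in the factor $A_p$ of $G_p=A_p\times K_p$. Then $g^{(p)}\to g$, so the subgroup $A=\bigcup_nA_n$ is dense in $G$.

\begin{lemma}\label{Lem:simple}
The group $G$ is topologically simple, and every continuous homomorphism from $G$ to a locally compact SIN group is trivial.
\end{lemma}

\begin{proof}
Let $N$ be a closed normal subgroup containing some $g\ne e$. For all large $p$ we have $g\in G_p$ and $g^{(p)}\ne e$. As $A_p$ has trivial centre, there is $h\in A_p$ with
$$e\ne[g^{(p)},h]=[g,h]\in N\cap A_p.$$
Since $A_p$ is simple, $A_p\subset N$. Hence $A\subset N$ and $N=G$.

Now let $\varphi\colon G\to L$ be a continuous homomorphism to a locally compact SIN group, and let $L_0$ be the identity component of $L$. The quotient $L/L_0$ is SIN, so each of its compact open subgroups contains an open normal subgroup. By van Dantzig's theorem, the open normal subgroups of $L$ therefore intersect in $L_0$. The preimage of any of them is an open normal subgroup of $G$, and equals $G$ because $G$ is non-discrete and topologically simple. So $\varphi(G)\subset L_0$.

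By the Freudenthal--Weil theorem \cite[Section 16.4]{dixmier}, the connected SIN group $L_0$ is the product of a vector group and a compact group. Its finite dimensional representations thus separate points, and it remains to see that every $d$-dimensional representation of $G$ is trivial. An abelian subgroup of exponent $2$ in $\mr U(d)$ has order at most $2^d$. For large $p$, the simple group $A_p$ contains an abelian subgroup of exponent $2$ and order greater than $2^d$, so the representation is trivial on $A_p$. It is then trivial on $A$, and hence on $G$.
\end{proof}

\begin{theorem}\label{Thm:dichotomy}
Let $G$ be as above.
\begin{enumerate}
\item[(a)] If $\sum_i\varepsilon_i<\infty$, then there is a continuous injective homomorphism $G\to\mr U(\mc R)$.
\item[(b)] If $\sum_i\varepsilon_i=\infty$, then the only trace on $G$ is the constant function $1$.
\end{enumerate}
\end{theorem}

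\begin{proof}
(a) Realize $(\mc R,\tau)$ as the infinite tensor product of the matrix algebras $\mc B(\ell^2(D_i))$ with respect to their normalized traces. For $g\in G_p$, let $\pi_p(g)\in\mc B(\ell^2(X_p))\subset\mc R$ be the permutation matrix of $g^{(p)}$. Then $\pi_p\colon G_p\to\mr U(\mc R)$ is a locally constant homomorphism.

Let $g\in G_n$ and $q>p\ge n$. The unitary $\pi_p(g)^*\pi_q(g)$ is the matrix of a permutation of $X_q$ which belongs to $F_{p+1}\times\dots\times F_q$. Its trace is the proportion of fixed points of this permutation, which is at least $1-\sum_{i>p}\varepsilon_i$. Therefore
$$\|\pi_q(g)-\pi_p(g)\|_2^2=2-2\tau\big(\pi_p(g)^*\pi_q(g)\big)\le2\sum_{i>p}\varepsilon_i.$$
So the maps $\pi_p$ converge uniformly on each of the open subgroups $G_n$, and their limit $\pi\colon G\to\mr U(\mc R)$ is a continuous homomorphism. On $A_1$ it agrees with $\pi_1$, so it is nontrivial. By Lemma \ref{Lem:simple} it is injective.

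(b) Let $u$ be a trace on $G$ and write $\ell=\ell_u$. Commutators generate the dense subgroup $A$, so it suffices to show that $\ell([g,h])=0$ for $g,h\in A$. We use the classical double commutator trick. Fix $\delta>0$, and choose $n$ so large that $g,h\in A_n$ and $\ell\le\delta$ on $K_n$.

A point which is moved by some element of $F_i$ is moved by at least half of the elements of $F_i$. By averaging, some $k_i\in F_i$ moves a proportion at least $\varepsilon_i/2$ of $D_i$. Since $\sum_i\varepsilon_i=\infty$, there is $p>n$ with $\prod_{i=n+1}^p(1-\varepsilon_i/2)\le\frac14$. The element
$$k=(k_{n+1},\dots,k_p,e,e,\dots)\in K_n$$
then moves at least three quarters of the points of $Y=D_{n+1}\times\dots\times D_p$. In a cycle of length $r\ge2$ one can select $\lfloor r/2\rfloor\ge r/3$ points, no two of them consecutive. Doing so in every nontrivial cycle of $k$ gives a set $Z\subset Y$ with
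$$kZ\cap Z=\emptyset\qquad\text{and}\qquad|Z|\ge|Y|/4.$$

For $a\in A_n$ and $W\subset Y$, let $a_W\in A_p$ be the permutation of $X_p=X_n\times Y$ which sends $(x,y)$ to $(ax,y)$ if $y\in W$, and fixes it otherwise. Elements of this form attached to disjoint subsets of $Y$ commute. If $W\subset Z$, then $kW\cap W=\emptyset$, and
$$[g_W,k]=g_W(g^{-1})_{kW},\qquad \big[[g_W,k],h_W\big]=[g,h]_W.$$
Two applications of \eqref{Eqn:length} give
\begin{equation}\label{Eqn:piece}
\ell\big([g,h]_W\big)\le4\ell(k)\le4\delta.
\end{equation}
Any $W\subset Y$ with $|W|\le|Z|$ is carried into $Z$ by an even permutation $\sigma$ of $Y$. The element $\mr{id}\times\sigma\in A_p$ conjugates $[g,h]_W$ to $[g,h]_{\sigma W}$, so \eqref{Eqn:piece} holds for all such $W$. Partition $Y$ into four sets $W_1,\dots,W_4$ of size at most $|Z|$. Then $[g,h]=[g,h]_{W_1}\cdots[g,h]_{W_4}$, and so $\ell([g,h])\le16\delta$. As $\delta$ was arbitrary, $\ell([g,h])=0$.
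\end{proof}

\begin{corollary}\label{Cor:main}
There is a nontrivial second countable amenable locally compact group $G$ with
$$\NTr(G)=\Nam(G)=\{e\}\qquad\text{and}\qquad\NSIN(G)=G.$$
In particular, a tracially separated group need not be residually SIN.
\end{corollary}

\begin{proof}
Take $|D_i|=5^i$, and let $F_i$ be generated by a $3$-cycle. Then $\varepsilon_i=3\cdot5^{-i}$, so Theorem \ref{Thm:dichotomy} gives an embedding $\pi\colon G\to\mr U(\mc R)$. The trace $\tau\circ\pi$ equals $1$ only at $e$, and it is amenable by Lemma \ref{Lem:standard}(c). Lemma \ref{Lem:simple} gives $\NSIN(G)=G$.
\end{proof}

\begin{remark}
If we keep the $3$-cycles but take $|D_i|=5$ for all $i$, then $\NTr(G)=G$. This group and the one in Corollary \ref{Cor:main} have isomorphic compact open subgroups, and both are increasing unions of profinite groups. So the conclusion of Lemma \ref{Lem:peak}(b) does not guarantee even one nontrivial trace.
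\end{remark}

\section{The factorization property}\label{Sec:F}

For a discrete group separated by amenable traces, the factorization property follows from Kirchberg's tensor power argument \cite{kirch2}. Powers of the traces in Lemma \ref{Lem:peak}(a) approximate the indicator function of $\{e\}$ pointwise, so this function is an amenable trace. Beyond discrete groups, the implication was proved for totally disconnected groups in \cite{fsw} and for maximally almost periodic groups in \cite[Corollary 4.4]{wiersma}. The latter proof approximates the coefficients of $\lambda\cdot\rho$ by means of an asymptotically central approximate identity on an ambient locally compact group. Here no ambient locally compact group is given. We obtain a substitute for the approximate identity on $G$ itself, by normalizing the powers of a trace as in Laplace's method.

\begin{lemma}\label{Lem:laplace}
Suppose that $G$ is separated by amenable traces. Let $C\subset G$ be compact, $V$ a relatively compact open neighbourhood of $e$, and $\delta>0$. Then there is a positive multiple $\psi$ of an amenable trace such that
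$$\psi\ge0,\qquad\int_V\psi\,dm=1,\qquad\int_{C\setminus V}\psi\,dm\le\delta.$$
\end{lemma}

\begin{proof}
Take an amenable trace $v$ and a number $\theta$ as in Lemma \ref{Lem:peak}(a), and fix $\eta\in(\theta,1)$. The set $U=\{x\in V:v(x)>\eta\}$ is open and contains $e$, so $m(U)>0$. Hence
$$\frac{\int_{C\setminus V}v^n\,dm}{\int_Vv^n\,dm}\le\frac{\theta^nm(C)}{\eta^nm(U)}\to0.$$
Take $\psi=v^n/\int_Vv^n\,dm$ with $n$ large.
\end{proof}

\begin{theorem}\label{Thm:F}
Every locally compact group which is separated by amenable traces has the factorization property.
\end{theorem}

\begin{proof}
Let $G$ be such a group. It is unimodular by Lemma \ref{Lem:peak}(b). Fix $f\in\mr C_c(G)$, a compact set $Q\subset G\times G$ and $\delta>0$. Define a continuous function on $G\times G\times G$ by
$$h(s,t,z)=\int_Gf(s^{-1}yzt)\overline{f(y)}\,dy.$$
Then $|h|\le\|f\|_2^2$ and
$$h(s,t,e)=\langle\lambda(s)\rho(t)f,f\rangle.$$
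There is a compact set $C\subset G$ such that $h(s,t,z)=0$ whenever $(s,t)\in Q$ and $z\notin C$. By compactness of $Q$, there is also a relatively compact open neighbourhood $V$ of $e$ such that
$$|h(s,t,z)-h(s,t,e)|\le\delta\qquad\text{for }(s,t)\in Q\text{ and }z\in V.$$

Choose $\psi$ as in Lemma \ref{Lem:laplace}. The function $(s,t)\mapsto\psi(st^{-1})$ lies in $\Pm(G)$. Let $\sigma$ be its GNS representation, with cyclic vector $\Omega$. All diagonal coefficients of $\sigma$ lie in $\Pm(G)$. We apply this to the vector $\xi=\int_Gf(x)\sigma(x,e)\Omega\,dx$, for which
$$\langle\sigma(s,t)\xi,\xi\rangle=\int_G\int_Gf(x)\overline{f(y)}\,\psi(y^{-1}sxt^{-1})\,dx\,dy=\int_Gh(s,t,z)\psi(z)\,dz.$$
The second equality is the substitution $x=s^{-1}yzt$, which preserves Haar measure. For $(s,t)\in Q$, splitting the last integral over $V$ and $C\setminus V$ yields
$$\big|\langle\sigma(s,t)\xi,\xi\rangle-\langle\lambda(s)\rho(t)f,f\rangle\big|\le\delta+\|f\|_2^2\,\delta.$$
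Since $Q$ and $\delta$ were arbitrary, the diagonal coefficient of $\lambda\cdot\rho$ at $f$ lies in $\Pm(G)$. As $\mr C_c(G)$ is dense in $\mr L^2(G)$, the proof is complete.
\end{proof}

Together with Lemma \ref{Lem:standard}(c), this extends Kirchberg's result on subgroups of $\mr U(\mc R)$ to the locally compact setting.

\begin{corollary}
A locally compact group which admits a continuous injective homomorphism into the unitary group of an injective tracial von Neumann algebra has the factorization property.
\end{corollary}

\begin{corollary}\label{Cor:SIN}
A SIN group is separated by amenable traces if and only if it has the factorization property. A compactly generated group is separated by amenable traces if and only if it is SIN and has the factorization property.
\end{corollary}

\begin{proof}
By Theorem \ref{Thm:F} and Lemma \ref{Lem:peak}(b), we need only show that a SIN group with the factorization property is separated by amenable traces. Given $g\ne e$, choose a compact conjugation invariant neighbourhood $U$ of $e$ with $gU\cap U=\emptyset$. The unit vector $\xi=m(U)^{-1/2}1_U$ is fixed by $\lambda(t)\rho(t)$ for every $t$. Hence $u(s)=\langle\lambda(s)\xi,\xi\rangle$ is a trace, and $u(st^{-1})=\langle\lambda(s)\rho(t)\xi,\xi\rangle$. So $u$ is amenable, and $u(g)=0$.
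\end{proof}

The next proof combines Theorem \ref{Thm:F} with Wassermann's argument \cite{wassermann}, in the form given for locally compact groups in \cite[Proposition 3.1]{wiersma}.

\begin{corollary}\label{Cor:exact}
If $G$ is separated by amenable traces and $\Cs(G)$ is exact, then $G$ is amenable.
\end{corollary}

\begin{proof}
Let $J$ be the kernel of $\Cs(G)\to\Cs_r(G)$. By Theorem \ref{Thm:F}, $\lambda\cdot\rho$ is a representation of $\Cs(G)\otimes_{\min}\Cs(G)$, and it vanishes on $\Cs(G)\otimes_{\min}J$. By exactness it descends to $\Cs(G)\otimes_{\min}\Cs_r(G)$. Restricting to the diagonal and using Fell's absorption principle, we see that $t\mapsto\lambda(t)\rho(t)$ is weakly contained in $\lambda$. The indicator functions of the sets $U$ in Lemma \ref{Lem:peak}(b) show that this representation has almost invariant vectors. So $\lambda$ weakly contains the trivial representation, and $G$ is amenable.
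\end{proof}

Using Schafhauser's embedding theorem, Forrest, Spronk and Wiersma proved that, for second countable $G$, the algebra $\Cs_r(G)$ embeds in a unital simple AF algebra if and only if $G$ is amenable and tracially separated \cite[Section 6]{fsw}. For the full C*-algebra, they ruled out such an embedding when $G$ is a non-compact group with property (T). We can now treat the full C*-algebra in general.

\begin{corollary}
Let $G$ be a second countable locally compact group. Then $\Cs(G)$ embeds in a unital simple AF algebra if and only if $G$ is amenable and tracially separated.
\end{corollary}

\begin{proof}
Sufficiency is the result just quoted, since $\Cs(G)=\Cs_r(G)$ for amenable $G$. Conversely, suppose that $\Cs(G)$ is contained in a unital simple AF algebra $B$. The GNS representation of a tracial state embeds $B$ in an injective tracial von Neumann algebra $M$. Let $p\in M$ be the unit of the weak closure of $\Cs(G)$. The faithful representation $\Cs(G)\to pMp$ extends faithfully to the multiplier algebra, and so gives a continuous injective homomorphism $G\to\mr U(pMp)$. By Lemma \ref{Lem:standard}(c), $G$ is separated by amenable traces. Finally, $\Cs(G)$ is exact as a subalgebra of $B$, so $G$ is amenable by Corollary \ref{Cor:exact}.
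\end{proof}

\section{Groups with the factorization property and few amenable traces}\label{Sec:converse}

In view of Corollary \ref{Cor:SIN}, one might expect a tracially separated group with the factorization property to be separated by amenable traces. We show that this fails. As in the work of Kirchberg \cite{kirch2} and Thom \cite{thom}, property (T) is used to reduce a statement about amenable traces to one about finite dimensional representations. We need the following two results. For a unital ring $R$, let $\EL_3(R)$ be the group generated by the elementary $3\times3$ matrices $e_{pq}(x)$, where $p\ne q$ and $x\in R$.

\begin{theorem}[Kirchberg \cite{kirch2}; see also {\cite[Proposition 4.1.12]{brown}}]\label{Thm:K}
Every amenable trace on a discrete group with property (T) is a pointwise limit of normalized characters of finite dimensional representations.
\end{theorem}

\begin{theorem}[Ershov--Jaikin-Zapirain \cite{ej}]\label{Thm:EJ}
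If $R$ is a finitely generated unital associative ring, then $\EL_3(R)$ has property (T).
\end{theorem}

Leavitt's relations $a_ib_j=\delta_{ij}$, for $i,j\in\{1,2\}$, have no solution in a nonzero finite ring (compare \cite{leavitt}). We will use this in the following quantitative form.

\begin{lemma}\label{Lem:ring}
Let $S$ be a finite unital ring, let $a_1,a_2,b_1,b_2\in S$, and put $r_{ij}=\delta_{ij}-a_ib_j$. There are $\alpha_1,\alpha_2,\beta_1,\beta_2\in S$ with $\sum_{i,j}\alpha_ir_{ij}\beta_j=1$.
\end{lemma}

\begin{proof}
Suppose first that $S$ is the ring of $d\times d$ matrices over a field. The $2d\times2d$ matrix $(a_ib_j)$ has rank at most $d$, so $(r_{ij})$ has rank at least $d$. Multiplying it on the left by a suitable $d\times2d$ matrix and on the right by a suitable $2d\times d$ matrix gives the identity, as required. In general, the quotient of $S$ by its Jacobson radical is a product of such matrix rings. So we can arrange that $w=\sum_{i,j}\alpha_ir_{ij}\beta_j$ equals $1$ modulo the radical. Then $w$ is invertible, and we replace $\alpha_i$ by $w^{-1}\alpha_i$.
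\end{proof}

\begin{lemma}\label{Lem:ineq}
Let $R$ be a finitely generated unital algebra over the field $\F_2$ with two elements, let $a_1,a_2,b_1,b_2\in R$, and put $r_{ij}=\delta_{ij}-a_ib_j$. For every amenable trace $u$ on $\EL_3(R)$ and every $x\in R$,
$$\ell_u(e_{12}(x))\le4\sum_{i,j=1}^2\ell_u(e_{12}(r_{ij})).$$
\end{lemma}

\begin{proof}
The inequality is preserved by pointwise limits. By Theorems \ref{Thm:K} and \ref{Thm:EJ}, we may therefore assume that $u$ is the normalized character of a finite dimensional representation $\pi$. Put $\nu(x)=\ell_u(e_{12}(x))$. The permutation matrices lie in $\EL_3(\F_2)$, so $\nu(x)=\ell_u(e_{pq}(x))$ for all $p\ne q$. The identities $e_{12}(x+y)=e_{12}(x)e_{12}(y)$ and $e_{13}(xy)=[e_{12}(x),e_{23}(y)]$, together with \eqref{Eqn:length}, give
\begin{equation}\label{Eqn:nu}
\nu(x+y)\le\nu(x)+\nu(y),\qquad\nu(xy)\le2\min\{\nu(x),\nu(y)\}.
\end{equation}
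Thus $I=\{x:\nu(x)=0\}$ is a two-sided ideal. The additive group $R/I$ is isomorphic to $\pi(e_{12}(R))$. This is an abelian group of unitary matrices of exponent at most $2$, and hence is finite. Lemma \ref{Lem:ring}, applied to $R/I$, provides $\alpha_i,\beta_j\in R$ such that
$$x\in\sum_{i,j}x\alpha_ir_{ij}\beta_j+I\qquad\text{for all }x\in R.$$
By \eqref{Eqn:nu} we have $\nu(x\alpha_ir_{ij}\beta_j)\le4\nu(r_{ij})$, and the lemma follows.
\end{proof}

\begin{theorem}\label{Thm:converse}
There is a second countable, residually discrete, locally compact group which has the factorization property but is not separated by amenable traces.
\end{theorem}

\begin{proof}
Let $R$ be the free unital associative $\F_2$-algebra on the symbols
$$a_{k,i},\quad b_{k,j},\quad z_{k,ij}\qquad(k\ge1,\ i,j\in\{1,2\}),$$
and let $R_n$ be the subalgebra generated by the symbols with $k\le n$. Put $r_{k,ij}=\delta_{ij}-a_{k,i}b_{k,j}$. The compact group $K=\prod_{k,i,j}\Z/2\Z$ acts on $R$ by automorphisms: an element $c=(c_{k,ij})$ fixes every $a_{k,i}$ and $b_{k,j}$, and
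$$c\cdot z_{k,ij}=z_{k,ij}+c_{k,ij}r_{k,ij}.$$
Each $R_n$ is invariant under $K$, and is fixed pointwise by the open subgroup $K_n$ of those $c$ with $c_{k,ij}=0$ for $k\le n$. Hence $K$ acts continuously on the countable discrete group $\Gamma=\EL_3(R)$, and preserves the subgroups $\Gamma_n=\EL_3(R_n)$. We will show that
$$G=\Gamma\rtimes K$$
has the stated properties.

\emph{The group $G$ has the factorization property.} The group $\Gamma_n$ is finitely generated. It is also residually finite, as one sees by reducing $R_n$ modulo the ideals spanned by long words. A finitely generated group has only finitely many subgroups of each finite index, so the characteristic subgroups $\Lambda$ of finite index in $\Gamma_n$ have trivial intersection. The compact quotients $(\Gamma_n/\Lambda)\rtimes K$ therefore separate the points of $\Gamma_n\rtimes K$, and so do finite dimensional representations. By Lemma \ref{Lem:standard}(c) and Theorem \ref{Thm:F}, $\Gamma_n\rtimes K$ has the factorization property. These open subgroups increase to $G$, so Lemma \ref{Lem:standard}(d) applies.

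\emph{The group $G$ is residually discrete.} Let $E$ be the endomorphism algebra of an infinite dimensional vector space $W$ over $\F_2$. An isomorphism $W\cong W\oplus W$ gives elements $a_i,b_j\in E$ with $a_ib_j=\delta_{ij}$. Define a unital homomorphism $q_n\colon R\to R_n\otimes_{\F_2}E$ by $q_n(x)=x\otimes1$ for $x\in R_n$, and
$$q_n(a_{k,i})=1\otimes a_i,\qquad q_n(b_{k,j})=1\otimes b_j,\qquad q_n(z_{k,ij})=0\qquad\text{for }k>n.$$
Then $q_n(r_{k,ij})=0$ for $k>n$. Checking on generators, we see that $q_n$ is equivariant when $K$ acts on the first factor of $R_n\otimes E$. It thus induces a continuous homomorphism from $G$ to the discrete group
$$\EL_3(R_n\otimes E)\rtimes(K/K_n),$$
which is injective on $\Gamma_n$. Since $\bigcup_n\Gamma_n=\Gamma$ and $\bigcap_nK_n$ is trivial, these homomorphisms separate the points of $G$.

\emph{Every amenable trace $u$ on $G$ equals $1$ on $\Gamma$.} Let $t_{k,ij}\in K$ be the element whose only nonzero coordinate has index $(k,i,j)$. Then $[t_{k,ij},e_{12}(z_{k,ij})]=e_{12}(r_{k,ij})$ in $G$, so by \eqref{Eqn:length}
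$$\ell_u(e_{12}(r_{k,ij}))\le2\ell_u(t_{k,ij}).$$
Let $x\in R$, and take $k$ so large that $x\in R_k$. The restriction of $u$ to $\Gamma_k$ is amenable, and Lemma \ref{Lem:ineq} gives
$$\ell_u(e_{12}(x))\le8\sum_{i,j}\ell_u(t_{k,ij}).$$
As $k\to\infty$ we have $t_{k,ij}\to e$, so the right side tends to $0$ by continuity of $u$. Thus $u(e_{12}(x))=1$ for all $x\in R$. These elements generate $\Gamma$ as a normal subgroup, so $\Gamma\subset\Nam(G)$.
\end{proof}

\section{Further problems}

We close with two questions which the results above do not answer.

\begin{prob}
Is there a non-discrete tracially separated locally compact group which is simple as an abstract group?
\end{prob}

The groups of Section \ref{Sec:residual} are not, since $A$ is a proper dense normal subgroup. Simple compact Lie groups are trivial examples, so the question is meant for totally disconnected groups. By Lemma \ref{Lem:peak}(b), a totally disconnected example cannot be compactly generated.

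\begin{prob}
Is there a description of $\NTr(G)$ in terms of the topological group $G$ alone?
\end{prob}

For compactly generated groups, the equality $\NTr(G)=\NSIN(G)$ from \cite{fsw} is such a description. Theorem \ref{Thm:dichotomy} shows that a general answer has to distinguish between locally isomorphic topologically simple groups according to the convergence of $\sum_i\varepsilon_i$.

\end{document}
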